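\documentclass[11pt]{amsproc}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\spo}{\mathfrak{spo}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Kac--Wakimoto's identity and theta quotients]{Kac--Wakimoto's identity for $\widehat{\mathfrak{spo}}(2m,2m+1)$ and Fourier series of theta quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
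Kac and Wakimoto conjectured in 1994 a formula for $\triangle(q)^{2m(2m+1)}$, a power of the generating function of triangular numbers.
Matsusaka and Suzuki proved it in two ways, one based on the denominator identity of an affine Lie superalgebra and the other on the modularity of indefinite theta functions.
We present a short proof that needs neither.
The series of Kac and Wakimoto is an $m\times m$ determinant, and one application of the residue theorem supplies the row operations that make it triangular.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{denominator identity} expands a product over the positive roots of a root system into an alternating sum over its Weyl group.
In the affine case, specializing the variables gives an explicit series for a power of an infinite product.
Macdonald \cite{Macdonald} obtained his formulas for powers of the Dedekind eta function in this way.

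In 1994, Kac and Wakimoto \cite{KW} carried this idea over to affine Lie superalgebras.
One of the products that then take the place of the eta function is the right-hand side of Gauss' identity \cite[Corollary 2.10]{Andrews}
\begin{equation}\label{eq:Gauss}
  \triangle(q) \coloneqq \sum_{l=0}^\infty q^{\frac{l(l+1)}{2}}
  = \prod_{l=1}^\infty \frac{1-q^{2l}}{1-q^{2l-1}}, \qquad |q|<1.
\end{equation}
The resulting formulas therefore count representations of integers as sums of triangular numbers.
The one attached to $\widehat{\spo}(2m,2m+1)$ was proposed as \cite[Conjecture 5.1]{KW} and established in \cite[Theorem 1.1]{MS1}.

\begin{theorem}[Kac--Wakimoto \cite{KW}, Matsusaka--Suzuki \cite{MS1}]\label{thm:main}
The following identity holds for every integer $m\ge1$, both formally and for $0<|q|<1$:
\begin{align}\label{eq:main}
\begin{split}
  \triangle(q)^{2m(2m+1)}
  &= \frac{1}{m!\left(\prod_{j=1}^m (2j-1)!\right)^2}
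  \sum_{\substack{k_1,\dots,k_m\ge0\\ r_1,\dots,r_m\ge0}} (-1)^{k_1+\cdots+k_m}\\
  &\quad\times \prod_{1\le i<j\le m} (r_i+k_i-r_j-k_j)(r_i-r_j)(2+r_i+k_i+r_j+k_j)(1+r_i+r_j)\\
  &\quad\times \Bigg(\prod_{j=1}^m (1+2r_j)(1+r_j+k_j)\Bigg)
  q^{\sum_{j=1}^m (k_j^2+2k_jr_j+2k_j+r_j)-\frac{m(m-1)}{2}}.
\end{split}
\end{align}
\end{theorem}

We know of two earlier proofs, both in \cite{MS1}.
The first corrects a computation in \cite{KW}.
It starts from the denominator identity for $\widehat{\spo}(2m,2m+1)$, a theorem of Gorelik \cite{Gorelik}, and takes a limit in $2m$ variables with the help of the Weyl dimension formula.
The second builds non-holomorphic theta functions of signature $(m,m)$, using a criterion of Vign\'eras \cite{Vigneras} and extending work of Roehrig--Zwegers \cite{RZ}.
It realizes the right-hand side of \eqref{eq:main} as a limit of such functions, and then compares the two sides at the three cusps of $\Gamma(2)$.

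\textbf{Our purpose is to derive Theorem~\ref{thm:main} from Gauss' identity \eqref{eq:Gauss} and one contour integral in a single variable.}
The argument runs as follows.
Up to an explicit factor, the series in \eqref{eq:main} is the determinant $\det(\langle x^{2i-1},y^{2j-1}\rangle)_{1\le i,j\le m}$, where $\langle\cdot,\cdot\rangle$ is a pairing of polynomials that does not depend on $m$.
For each $n\ge1$, we write down a quotient $f_n(z)$ of theta products with a zero of order $2n-1$ at the origin and with poles of order $2n$.
Summing residues at the poles, we find an odd polynomial $P_n$ of degree $2n-1$ such that
\[
  \langle P_n(x),y^{2j-1}\rangle = f_n^{(2j-1)}(0) \qquad (j\ge1).
\]
Because of the zero at the origin, these numbers form a triangular matrix.
The $n$-th row contributes $\triangle(q)^{8n-2}$ to the determinant, and $6+14+\cdots+(8m-2)=2m(2m+1)$.
No root system, modular transformation or theta addition formula enters, and the case $m=1$ is proved together with the others.
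The modularity of the series becomes a consequence of the identity.
We do not reprove the multivariable denominator identity, nor the general results of \cite{MS1} on indefinite theta functions.

Several ingredients come from earlier work.
The summation variables $x,y$ are those of \cite[Theorem 4.3]{MS1}.
Determinants were used by Milne \cite{Milne} for the related formulas of Kac and Wakimoto for $\triangle(q)^{4m^2}$ and $\triangle(q)^{4m(m+1)}$.
His are Hankel determinants of Lambert series, evaluated by continued fractions.
Zagier \cite{Zagier} and Rosengren \cite{Rosengren} gave other proofs of those formulas, the latter from the Frobenius determinant, and further families are treated in \cite{MS2}.
Reading off orthogonality relations from Fourier series has a classical precedent in the polynomials attached to Jacobi's elliptic functions; see Carlitz \cite{Carlitz}.
Finally, $f_n$ transforms in $z$ like a Jacobi form of index $-1/2$.
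Fourier coefficients in negative index were computed by Bringmann--Creutzig--Rolen \cite{BCR} and Bringmann--Rolen--Zwegers \cite{BRZ}.
Our Proposition~\ref{prop:Fourier}, which we prove in full, is a special case of \cite[Theorem 1.4]{BRZ}, where the residue theorem is also the tool.
What we add is the choice of the functions $f_n$ and the observation that their Fourier series triangularize the determinant behind \eqref{eq:main}.

The article has an algebraic and an analytic half.
Section~\ref{sec:determinant} introduces the pairing and turns the series into a determinant (Lemma~\ref{lem:determinant}).
Section~\ref{sec:evaluation} computes the Fourier series of $f_n$ (Proposition~\ref{prop:Fourier}), deduces the triangularity (Corollary~\ref{cor:triangular}), and ends with the proof of Theorem~\ref{thm:main}.

\section{Determinantal form of the Kac--Wakimoto series}\label{sec:determinant}

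We first change the summation variables. The substitution
\begin{equation}\label{eq:substitution}
  x = 1+r+k, \qquad y = r+\tfrac12
\end{equation}
is a bijection from the set of pairs $(k,r)\in(\Z_{\ge0})^2$ onto
\[
  \Lambda \coloneqq \left\{(x,y)\in\Z\times(\tfrac12+\Z) \,\middle|\, x>y>0\right\},
\]
and it satisfies
\begin{equation}\label{eq:exponent}
  x^2-y^2 = k^2+2kr+2k+r+\tfrac34 \ \ge\ x-\tfrac14.
\end{equation}
Exactly $x$ points of $\Lambda$ have first coordinate $x$.
Thus \eqref{eq:exponent} shows that the right-hand side of \eqref{eq:main} is a well-defined formal Laurent series in $q$, and that it converges absolutely for $0<|q|<1$.
By the identity theorem, it is enough to prove \eqref{eq:main} for real $q$ with $0<q<1$.
For the rest of the article, we fix
\[
  q=e^{-h}, \qquad h>0.
\]

\begin{definition}
For $(x,y)\in\Lambda$, put $w(x,y)\coloneqq(-1)^{x-y-1/2}q^{x^2-y^2}$.
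The pairing of two polynomials $P$ and $Q$ is
\[
  \langle P(x),Q(y)\rangle \coloneqq 2\sum_{(x,y)\in\Lambda} w(x,y)P(x)Q(y).
\]
\end{definition}

This sum converges absolutely, again by \eqref{eq:exponent}.
The next lemma is an instance of the Cauchy--Binet formula.

\begin{lemma}\label{lem:determinant}
The right-hand side of \eqref{eq:main} equals
\[
  \frac{q^{-m(2m+1)/4}}{\left(\prod_{j=1}^m(2j-1)!\right)^2}
  \det\big(\langle x^{2i-1},y^{2j-1}\rangle\big)_{1\le i,j\le m}.
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:substitution} to each pair $(k_j,r_j)$. Then $(1+2r_j)(1+r_j+k_j)=2x_jy_j$ and
\[
  (r_i+k_i-r_j-k_j)(2+r_i+k_i+r_j+k_j)=x_i^2-x_j^2, \qquad
  (r_i-r_j)(1+r_i+r_j)=y_i^2-y_j^2.
\]
Since $k_j=x_j-y_j-\frac12$ and $\frac{3m}{4}+\frac{m(m-1)}{2}=\frac{m(2m+1)}{4}$, the summand in \eqref{eq:main} is $q^{-m(2m+1)/4}$ times
\[
  \prod_{1\le i<j\le m}(x_i^2-x_j^2)(y_i^2-y_j^2)\prod_{l=1}^m 2x_ly_l\,w(x_l,y_l)
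  = \det\big(x_l^{2i-1}\big)_{i,l}\,\det\big(y_l^{2j-1}\big)_{j,l}\,\prod_{l=1}^m 2w(x_l,y_l),
\]
where the equality is Vandermonde's formula, used twice.
Expanding both determinants and summing over $\Lambda^m$, we get
\[
  \sum_{\sigma,\tau\in\fS_m}\sgn(\sigma)\sgn(\tau)\prod_{l=1}^m\langle x^{2\sigma(l)-1},y^{2\tau(l)-1}\rangle
  = m!\,\det\big(\langle x^{2i-1},y^{2j-1}\rangle\big)_{1\le i,j\le m}. \qedhere
\]
\end{proof}

\section{Evaluation of the determinant}\label{sec:evaluation}

To triangularize the matrix in Lemma~\ref{lem:determinant}, we need for each $n$ an odd polynomial of degree $2n-1$ whose pairing with $y,y^3,\dots,y^{2n-3}$ vanishes.
We obtain it from the principal part of a theta quotient.
Below, $\ii=\sqrt{-1}$.

\subsection{The theta quotients $f_n$ and $g_n$}

Consider the entire functions
\begin{align*}
  S(z) &\coloneqq q^{1/4}(e^{z/2}-e^{-z/2})\prod_{l=1}^\infty(1-q^{2l}e^z)(1-q^{2l}e^{-z}),\\
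  C(z) &\coloneqq \prod_{l=1}^\infty(1-q^{2l-1}e^z)(1-q^{2l-1}e^{-z}).
\end{align*}
Up to normalization they are Jacobi's $\vartheta_1$ and $\vartheta_4$, but we use only what can be read from the products.
The function $S$ is odd and satisfies $S(z+2\pi\ii)=-S(z)$.
The function $C$ is even, has period $2\pi\ii$, and vanishes exactly on $(2\Z+1)h+2\pi\ii\Z$.
We set $c\coloneqq C(0)\ne0$. By \eqref{eq:Gauss},
\begin{equation}\label{eq:lambda}
  \lambda \coloneqq \frac{S'(0)}{C(0)}
  = q^{1/4}\prod_{l=1}^\infty\frac{(1-q^{2l})^2}{(1-q^{2l-1})^2}
  = q^{1/4}\triangle(q)^2.
\end{equation}

\begin{definition}
For $n\ge1$, let
\[
  f_n(z)\coloneqq\frac{S(z)^{2n-1}}{C(z)^{2n}}, \qquad
  g_n(z)\coloneqq\frac{C(z)^{2n-1}}{S(z)^{2n}}, \qquad
  P_n(x)\coloneqq\Res_{z=0}\, e^{xz}g_n(z).
\]
\end{definition}

The function $f_n$ is odd, $g_n$ is even, and their expansions at the origin begin with
\begin{equation}\label{eq:origin}
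  f_n(z)=\frac{\lambda^{2n-1}}{c}\,z^{2n-1}+\cdots, \qquad
  g_n(z)=\frac{1}{c\lambda^{2n}}\,z^{-2n}+\cdots.
\end{equation}
For $j\ge1$, the residue of $e^{xz}z^{-2j}$ is $x^{2j-1}/(2j-1)!$. Hence
\begin{equation}\label{eq:monic}
  p_n(x)\coloneqq(2n-1)!\,c\lambda^{2n}P_n(x)
\end{equation}
is a \emph{monic odd} polynomial of degree $2n-1$.

\begin{lemma}\label{lem:shift}
For every integer $k\ge0$,
\begin{align}
  f_n(z+2kh) &= (-1)^kq^{k^2}e^{-kz}f_n(z), \label{eq:even-shift}\\
  f_n(z+(2k+1)h) &= (-1)^kq^{(k+1/2)^2}e^{-(k+1/2)z}g_n(z). \label{eq:odd-shift}
\end{align}
\end{lemma}

\begin{proof}
The shift $z\mapsto z+h$ replaces $e^z$ by $q^{-1}e^z$, so
\begin{align*}
  S(z+h) &= q^{-1/4}e^{z/2}(1-qe^{-z})\prod_{l=1}^\infty(1-q^{2l-1}e^z)(1-q^{2l+1}e^{-z}) = q^{-1/4}e^{z/2}C(z),\\
  C(z+h) &= (1-e^z)\prod_{l=1}^\infty(1-q^{2l}e^z)(1-q^{2l}e^{-z}) = -q^{-1/4}e^{z/2}S(z).
\end{align*}
Therefore
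\[
  f_n(z+h)=q^{1/4}e^{-z/2}g_n(z), \qquad g_n(z+h)=-q^{1/4}e^{-z/2}f_n(z).
\]
Together these give $f_n(z+2h)=-qe^{-z}f_n(z)$, and \eqref{eq:even-shift} follows by induction on $k$.
Replacing $z$ by $z+h$ in \eqref{eq:even-shift} gives \eqref{eq:odd-shift}.
\end{proof}

\subsection{The Fourier series of $f_n$}

The weights $w(x,y)$ of Section~\ref{sec:determinant} now reappear, produced by the factor in \eqref{eq:odd-shift}.

\begin{proposition}\label{prop:Fourier}
In the strip $|\re z|<h$,
\begin{equation}\label{eq:Fourier}
  f_n(z)=2\sum_{(x,y)\in\Lambda}w(x,y)P_n(x)\sinh(yz),
\end{equation}
and the series converges absolutely and locally uniformly.
\end{proposition}

\begin{proof}
The convergence follows from \eqref{eq:exponent}, which gives $|w(x,y)\sinh(yz)|\le q^{-1/4}e^{-x(h-|\re z|)}$.
The function $e^{z/2}f_n(z)$ is holomorphic in the strip and has period $2\pi\ii$, so it is a Laurent series in $e^z$ there. That is,
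\[
  f_n(z)=\sum_{y\in\frac12+\Z}a_ye^{yz}, \qquad
  a_y=\frac{1}{2\pi\ii}\int_{-\pi\ii}^{\pi\ii}f_n(z)e^{-yz}\,\dd z.
\]
As $f_n$ is odd, $a_{-y}=-a_y$, and so $f_n(z)=2\sum_{y>0}a_y\sinh(yz)$.

Fix a positive $y\in\frac12+\Z$ and an integer $N\ge1$.
We integrate $\varphi(z)\coloneqq f_n(z)e^{-yz}$ counterclockwise around the rectangle with vertices $\pm\pi\ii$ and $2Nh\pm\pi\ii$.
No zero of $C$ lies on the contour, and those inside it are the points $(2k+1)h$ with $0\le k<N$.
The horizontal sides cancel, because $\varphi$ has period $2\pi\ii$.
The left side contributes $-2\pi\ii\,a_y$.
For purely imaginary $z$, \eqref{eq:even-shift} gives $|\varphi(z+2Nh)|=q^{N^2+2Ny}|\varphi(z)|$, so the contribution of the right side tends to $0$ as $N\to\infty$.
By the residue theorem,
\[
  a_y=-\sum_{k=0}^\infty\,\Res_{z=0}\,\varphi(z+(2k+1)h).
\]
Put $x=y+k+\frac12$, which runs over the integers greater than $y$. By \eqref{eq:odd-shift},
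\[
  \varphi(z+(2k+1)h)=(-1)^kq^{(k+1/2)^2+(2k+1)y}e^{-xz}g_n(z)=w(x,y)e^{-xz}g_n(z).
\]
The residue of this function at $z=0$ is $w(x,y)P_n(-x)=-w(x,y)P_n(x)$.
Hence $a_y=\sum_{x>y}w(x,y)P_n(x)$, which proves \eqref{eq:Fourier}.
\end{proof}

\begin{corollary}\label{cor:triangular}
For $1\le j\le n$,
\[
  \langle p_n(x),y^{2j-1}\rangle=
  \begin{cases}
    0 & \text{if } j<n,\\
    \big((2n-1)!\big)^2\lambda^{4n-1} & \text{if } j=n.
  \end{cases}
\]
\end{corollary}

\begin{proof}
Local uniform convergence allows us to differentiate \eqref{eq:Fourier} term by term.
Doing so $2j-1$ times at $z=0$, we find $\langle P_n(x),y^{2j-1}\rangle=f_n^{(2j-1)}(0)$.
By \eqref{eq:origin}, this is $0$ for $j<n$ and $(2n-1)!\,\lambda^{2n-1}/c$ for $j=n$.
It remains to multiply by the constant in \eqref{eq:monic}.
\end{proof}

The main theorem is now a matter of multiplying the diagonal entries.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
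The polynomial $p_i(x)$ is $x^{2i-1}$ plus a linear combination of $x,x^3,\dots,x^{2i-3}$.
Replacing $x^{2i-1}$ by $p_i(x)$ for all $i$ thus multiplies the matrix of Lemma~\ref{lem:determinant} on the left by a lower unitriangular matrix.
The new matrix is upper triangular by Corollary~\ref{cor:triangular}, and so
\[
  \det\big(\langle x^{2i-1},y^{2j-1}\rangle\big)_{1\le i,j\le m}
  =\prod_{n=1}^m\big((2n-1)!\big)^2\lambda^{4n-1}
  =\Bigg(\prod_{n=1}^m(2n-1)!\Bigg)^2\lambda^{m(2m+1)}.
\]
By Lemma~\ref{lem:determinant} and \eqref{eq:lambda}, the right-hand side of \eqref{eq:main} equals
\[
  \big(q^{-1/4}\lambda\big)^{m(2m+1)}=\triangle(q)^{2m(2m+1)}. \qedhere
\]
\end{proof}

\end{document}
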